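# Decay law of mixed eigenstates in mixed-type systems: exact results for mushroom and lemon billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mushroom billiard is a half disk with a stem attached to its diameter, and a lemon billiard is the common part of two unit disks. For two lemon billiards, Lozej, Lukman and Robnik (Phys. Rev. E **106**, 054203 (2022)) found numerically that the fraction of mixed eigenstates decays with the unfolded energy $e$ roughly as $e^{-0.29}$. Here we prove a decay law and determine its exponent. For every convex polygonal stem shape and almost every stem size, no high-lying mushroom eigenstate mixes regular and chaotic motion outside a thin border layer. The fraction of states with an intermediate Poincaré-Husimi overlap index is of exact order $e^{-1/4}$, and for negative values of the index we obtain its asymptotic distribution, including the constant. Without the Gaussian smoothing, the mixed fraction is at most $e^{-1/3}$ up to a logarithmic factor. For every lemon billiard with divided phase space, the mixed fraction averaged over the threshold cannot decay faster than $e^{-1/4}$.

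## I. Introduction

In a Hamiltonian system of mixed type, regular and chaotic orbits occupy different parts of the phase space. Percival [1] conjectured that the eigenstates divide in the same way in the semiclassical limit. This idea underlies the Berry-Robnik picture [2] and the principle of uniform semiclassical condensation [3].

The division is usually tested with the overlap index $M$ of the Poincaré-Husimi (PH) function [4], which ideally equals $-1$ for a regular state and $+1$ for a chaotic one. States with intermediate $M$ are called mixed. Lozej, Lukman and Robnik [5] computed about $10^6$ states in each of two lemon billiards and fitted the mixed fraction by $e^{\gamma}$ with $\gamma\approx-0.29$. Power laws have since been fitted in several other models [6] and in mushroom billiards [7]. The authors of Ref. [7] note that there is no general theory of the rate.

Some exponents have been proposed on heuristic and numerical grounds. Barnett and Betcke [8] obtained $e^{-1/3}$ for the density of regular-chaotic superpositions in a mushroom. Ketzmerick et al. [9] related the fraction of hierarchical states to classical trapping. For maps with sharply divided phase space, Yan [10] reported an $\hbar^{1/2}$ law for states near the border, which corresponds to $e^{-1/4}$. Yan also noted that the Husimi smoothing can make regular states count as mixed.

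The rigorous results known to us give no rate. Galkowski [11] proved a quantum ergodicity theorem for an ergodic component of a mixed system. The closest work is that of Gomes [12], who proved Percival's conjecture for the mushroom with a rectangular stem of almost every length. His theorem allows an unquantified exceptional set of states of density zero. It uses Hassell's idea [13] of following the levels as a parameter varies, which has also been applied to KAM tori [14] and to bouncing-ball modes [15].

Our aims are (i) to separate the eigenstates individually, (ii) to derive the decay law, and (iii) to find which exponents are possible in the lemon billiards.

We obtain the following. In almost every mushroom the separation holds for all but finitely many states, with errors smaller than any power of the wavenumber (Theorem 1). The mixed fraction is $O(e^{-1/4})$, and without smoothing the Barnett-Betcke exponent holds as an upper bound, up to a logarithmic factor (Theorem 2). The exponent $-1/4$ is exact, with an explicit constant for $M<0$ (Theorem 3). In lemon billiards the threshold-averaged mixed fraction is at least of order $e^{-1/4}$ (Theorem 4). We do not prove that this fraction tends to zero in the lemon billiards.

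Section II describes the billiards and Sec. III the PH functions. Section IV proves the separation. Sections V and VI treat the energy dependence in the mushroom and lemon billiards, and Sec. VII discusses the results. Appendix A collects estimates of Bessel functions, and Appendix B counts nearly degenerate Bessel zeros.

## II. Phase space structure of the billiards

Points of the plane are written $z=(x,y)$, with polar coordinates $(r,\theta)$, and $\nu$ is the outward normal. The bounce map acts on the arclength $q$ and the sine $p$ of the reflection angle.

To define the mushroom [16], fix an open convex polygon $P$ in $y<0$ that has $[-1,1]\times\{0\}$ as one side. Rectangles and triangles are the usual choices. For $0<w<1$, the billiard $\Omega_w$ is the union of the upper unit half disk, the stem $wP$ and the opening $I=(-w,w)\times\{0\}$. Its area is $\mathcal A=\pi/2+w^2|P|$. Its boundary consists of

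- the arc, where $z\cdot\nu=1$;
- two flat pieces on $y=0$, where $z\cdot\nu=0$;
- the stem walls $\Gamma$, where $z\cdot\nu$ has a positive lower bound.

An orbit that hits the arc with $|p|>w$ has a caustic of radius $|p|$ and never enters the stem. These orbits form the regular region. We call the complement chaotic. It is ergodic for the stems of Ref. [16], but we never use ergodicity.

The lemon billiard [17] is the intersection of two unit disks whose centers are $2B$ apart, with $0<B<1$. With the origin at its center of symmetry, $z\cdot\nu\ge1-B$.

## III. The Helmholtz equation and the Poincaré-Husimi functions

Let $\psi_n$ be any real orthonormal basis of Dirichlet eigenfunctions, $\nabla^2\psi_n+k_n^2\psi_n=0$, ordered by $k_n$. The unfolded energy is $e=\mathcal Ak^2/4\pi$, and the boundary function is $u_n=k_n^{-1}\partial_\nu\psi_n$. All corner angles are below $2\pi$, so $\psi_n\in H^{s}$ for some $s>3/2$ [18]. This justifies the Green, Rellich and Hadamard formulas used below.

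We often omit the index $n$, and $k$ is assumed large. The positive constants $c,C$ may change from line to line. They may depend on the billiard and on other fixed quantities, but never on the state.

With $u$ continued periodically, the PH function [19] is

$$H(q,p)=\frac{k}{2\pi}\left|\int_{\mathbb R}g_{q,p,k}(s)u(s)\,ds\right|^2,\qquad g_{q,p,k}(s)=\Big(\frac k\pi\Big)^{1/4}\mathrm e^{ikp(s-q)-k(s-q)^2/2}.\tag{1}$$

Its integral over one period in $q$ and all real $p$ is $\|u\|^2$.

We need the following version of the boundary quasi-orthogonality estimate of Ref. [20].

**Lemma 1.** *In both billiards*

$$\oint(z\cdot\nu)\,u_n^2\,ds=2.\tag{2}$$

*If $f$ is supported where $z\cdot\nu\ge h>0$, then for $K\ge1$ and $0\le\kappa\le1$,*

$$\sum_{|k_n-K|\le\kappa}|\langle u_n,f\rangle|^2\le\frac2h(1+C\kappa)\|f\|^2.\tag{3}$$

*Proof.* For real $v$ vanishing on the boundary, the Rellich identity reads

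$$\oint(z\cdot\nu)(\partial_\nu v)^2=2K^2\|v\|^2+2\int(z\cdot\nabla v)(\nabla^2+K^2)v .$$

The choice $v=\psi_n$, $K=k_n$ gives (2). For $v=\sum c_n\psi_n/k_n$, summed over the window, the right side is at most $2(1+C\kappa)\sum c_n^2$. Duality gives (3). ∎

## IV. Separation of regular and chaotic eigenstates

In the mushroom we take the arc and the stem walls as the surface of section. The two flat pieces are treated as reflection lines and left out, and on the arc $u$ is continued as an odd $2\pi$-periodic function,

$$u(\theta)=\sqrt{2/\pi}\sum_{m\ge1}b_m\sin m\theta .$$

The overlap index is the normalized PH weight of the chaotic region minus that of the regular region. The regular weight comes from all $|p|>w$ on the arc. The stem contributes $\|u\|_\Gamma^2$ to the chaotic weight.

After integration over $q$, mode $m$ contributes to (1) the Gaussians $\exp[-k(p\pm m/k)^2]$, with no cross terms between modes. Therefore

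$$M=1-\frac{2\sum_m r_mb_m^2}{\sum_mb_m^2+\|u\|_\Gamma^2},\qquad r_m=\frac12\operatorname{erfc}\frac{wk-m}{\sqrt k}+\frac12\operatorname{erfc}\frac{wk+m}{\sqrt k}.\tag{4}$$

By (2), the denominator lies between two positive constants. We also define the unsmoothed index $M^\sharp$, in which $r_m$ is replaced by $1$ for $m>wk$ and by $0$ otherwise.

The classical border is at $m=wk$. The weights on the two sides of the shifted border $wk+\delta$ are

$$W_+(\delta)=\sum_{m\ge wk+\delta}b_m^2,\qquad W_-(\delta)=\|u\|_\Gamma^2+\sum_{m\le wk+\delta}b_m^2 .$$

**Theorem 1.** *For every $P$ and almost every $w$ there is $C_0\ge1$ such that all but finitely many eigenstates satisfy*

$$\min\{W_+(C_0\delta),\,W_-(\delta)\}\le\exp(-\delta^{3/2}k^{-1/2})\tag{5}$$

*for every $\delta$ with $k^{1/3}(\ln k)^{8/3}\le\delta\le k^{5/9}$.*

Throughout this section we put $L=\delta^{3/2}k^{-1/2}$, so that

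$$\delta=k^{1/3}L^{2/3},\qquad(\ln k)^4\le L\le k^{1/3}.$$

The proof has three steps. Weight on a regular mode forces $k$ to be very close to a Bessel zero. For almost every $w$, such a level hardly moves with $w$, so $u$ is very small on the stem. This in turn removes all modes up to $wk+\delta$.

**Lemma 2.** *For $wk\le m\le k$,*

$$|b_mJ_m(k)|\le Ck^2\exp[-c(m-wk)^{3/2}k^{-1/2}].$$

*Moreover, $\sum_{m>k}b_m^2\le\mathrm e^{-ck}$.*

*Proof.* For $w<r<1$, the function $U_m(r)=\sqrt{2/\pi}\int_0^\pi\psi\sin m\theta\,d\theta$ solves the same radial equation as $J_m(kr)$. It satisfies $U_m(1)=0$ and $U_m'(1)=kb_m$.

Let $m\ge wk$. The $L^2$ norms of $U_m$ and $U_m'$ are $O(1)$ and $O(k)$, and the equation bounds that of $U_m''$ by $Cm^2$. Hence $|U_m|\le Cm$ and $|U_m'|\le Cm^2$.

The Wronskian $r[U_m'J_m(kr)-kU_mJ_m'(kr)]$ is constant. Evaluating it at $r=1$ and $r=w$ and using (A1) gives $|b_mJ_m(k)|\le Cm^2J_m(wk)$. Both claims follow from (A3). ∎

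The next step is a quantitative form of the parameter variation used in Refs. [12,13,15].

**Lemma 3.** *For almost every $w$, all but finitely many eigenstates satisfy*

$$\|u\|_\Gamma^2\le k^8\min_{1\le m\le k}|J_m(k)|^{1/2}.$$

*Proof.* Let $\beta$ be a smooth, compactly supported function equal to $1$ near the closed stem and $0$ near the arc. For small $t$, the map $z\mapsto(1+t\beta(z))z$ takes $\Omega_w$ to $\Omega_{(1+t)w}$. The eigenvalues therefore form analytic branches [21], and distinct branches cross at only countably many $w$. At every other $w$, Hadamard's formula holds for each normalized eigenfunction:

$$-\frac{dk_n}{dw}=\frac{k_n}{2w}\int_\Gamma(z\cdot\nu)\,u_n^2\,ds .\tag{6}$$

Put $\Theta(k)=\sum_{1\le m\le k}|J_m(k)|^{-1/2}$. By (A5), $\int_0^K\Theta\,dk\le CK^5$. The function $k_n(w)$ is monotone, and domain monotonicity gives $c\sqrt n\le k_n(w)\le C\sqrt n$ uniformly in $w$. Changing variables,

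$$\int_0^1|k_n'(w)|\,\Theta(k_n(w))\,dw\le Cn^{5/2}.$$

Thus $\sum_nn^{-4}|k_n'|\Theta(k_n)$ is finite for almost every $w$. For such $w$ we have $|k_n'|\Theta(k_n)\le n^4$ for all large $n$, and (6) gives the claim. ∎

The third step holds for every $w$. It combines the sparseness of lattice points on a convex curve with an annihilating polynomial of Turán type. Related tools have been used for eigenfunctions on tori [22].

**Lemma 4.** *There is $C_1\ge1$ such that, for large $k$, the bound $\|u\|_\Gamma\le\mathrm e^{-C_1L}$ implies $|b_m|\le\mathrm e^{-L}$ for all $m\le wk+\delta$.*

*Proof.* Put $\varepsilon=\mathrm e^{-C_1L}$ and $w'=(1+w)/2$, and define the set of resonant modes

$$\Lambda=\{1\le m\le w'k:\ |J_m(k)|\le\sqrt\varepsilon\}.$$

*(a) Nonresonant modes.* The function $J_m(kr)\sin m\theta$ solves the Helmholtz equation in the whole plane and vanishes on the flat pieces. Green's formula with $\psi$ gives $|b_mJ_m(k)|\le C\varepsilon$. Hence $|b_m|\le C\sqrt\varepsilon$ for every $m\le w'k$ outside $\Lambda$. It remains to treat $\Lambda$.

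*(b) The resonant modes are jointly small on the opening.* With $\mathcal G(z)=-Y_0(k|z|)/4$ we have

$$\psi(z)=k\oint\mathcal G(z-z')u(z')\,ds'.$$

Differentiate in $y$ at a point of $I$. The flat pieces contribute nothing, and Graf's addition theorem evaluates the contribution of the arc:

$$\partial_y\psi(x,0)=\sum_{m\ge1}a_m\frac{J_m(kx)}x+\sigma(x),\qquad a_m=-\frac k2\sqrt{\frac\pi2}\,mY_m(k)b_m .\tag{7}$$

Here $\sigma$ is the contribution of $\Gamma$. For $z\in I$ we have $|\partial_y\mathcal G(z-z')|\le C(k+|y'|/|z-z'|^2)$. The integral of this over $I$ is at most $Ck$, uniformly in $z'$. Hence $\|\sigma\|_{L^1(I)}\le Ck^2\varepsilon$.

For $m>w'k$, (A1) gives $|J_m(kx)/x|\le J_m(wk)/w$ on $I$, and (A3) and (A4) give $|Y_m(k)|J_m(wk)\le C\mathrm e^{-cm}$. These modes contribute $O(\mathrm e^{-ck})$ to (7). Together with (a), this shows that

$$f(x)=\sum_{m\in\Lambda}a_m\frac{J_m(kx)}x\qquad\text{satisfies}\qquad\|\partial_y\psi-f\|_{L^1(I)}\le k^C\sqrt\varepsilon .$$

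Now let $\Psi=\partial_y\sum_{m\in\Lambda}(a_m/m)J_m(kr)\sin m\theta$. This Helmholtz solution is bounded by $k^C$ and equals $f$ on $I$. It is even in $y$, so $\partial_y\Psi=0$ on $I$. Green's formula in the stem gives

$$\int_If\,\partial_y\psi\,dx=-k\int_\Gamma u\Psi\,ds=O(k^C\varepsilon).$$

Consequently $\int_If^2\le k^C\sqrt\varepsilon$, and

$$\|f\|_{L^1(I)}\le k^C\varepsilon^{1/4}.\tag{8}$$

*(c) A test function for one mode.* Fix $m_0\in\Lambda$ with $m_0\le wk+\delta$. Substitute $kx=m_0\mathrm e^{-\tau}$ and put

$$\ell=w^{-1}\min\{1,(L/m_0)^{2/3}\},\qquad Q=L/\ell,\qquad N=\lceil L\rceil .$$

Since $\ln(m_0/wk)\le\delta/wk\le\ell$, the interval $\ell\le\tau\le2\ell$ lies in the opening. Also $m_0\ell^{3/2}\le CL$, so on this interval (A2) gives $J_{m_0}(kx)\ge\mathrm e^{-C_2L}$.

In the variable $\tau$, Bessel's equation becomes

$$TJ_m=\lambda_mJ_m,\qquad T=\frac{d^2}{d\tau^2}+V,\qquad V=m_0^2(\mathrm e^{-2\tau}-1),\qquad\lambda_m=m^2-m_0^2 .$$

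On our interval $|V^{(i)}|\le CQ^2(C/\ell)^i$ for all $i\ge0$.

Choose a smooth $G\ge0$, supported in $(\ell,2\ell)$, with $\int G\,d\tau=1$ and $|G^{(i)}|\le C\ell^{-1}(CQ)^i$ for $i\le2N$. Such a function is obtained by convolving box functions [23]. By Leibniz' rule and the bound $(1+C/L)^{2N}=O(1)$, each application of $T$ uses two derivatives and multiplies these bounds by at most $C_3Q^2$. Thus

$$|T^iG|\le C\ell^{-1}(C_3Q^2)^i,\qquad 0\le i\le N.\tag{9}$$

Let $R>\max(1,C_3)$ be a constant. Call $m\in\Lambda$ far if $|\lambda_m|\ge RQ^2$, and near otherwise. For a far mode, integration by parts gives

$$\Big|\int J_mG\,d\tau\Big|=|\lambda_m|^{-N}\Big|\int J_m\,T^NG\,d\tau\Big|\le C(C_3/R)^N.\tag{10}$$

*(d) Removing the near modes.* A near mode satisfies $|m-m_0|\le\min\{\sqrt RQ,\,RQ^2/m_0\}\le R\delta$. Here we use the first bound when $m_0\le L$ and the second otherwise. By Lemma 5 in Appendix B, there are at most $CRL^{2/3}$ near modes. Define

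$$\Pi(\lambda)=\prod_{m\ \mathrm{near},\ m\ne m_0}(1-\lambda/\lambda_m).$$

Its degree is below $N$, and $|\lambda_m|\ge1$ in each factor. Since $Q\le k$ and $L^{2/3}\ln k\le L^{11/12}$, (9) shows that $\sup|\Pi(T)G|\le\mathrm e^{o(L)}$. Likewise $|\Pi(\lambda_m)|\le\mathrm e^{o(L)}$ for all $m\in\Lambda$.

Consider the identity

$$\int xf(x)\,\Pi(T)G\,d\tau=\sum_{m\in\Lambda}a_m\Pi(\lambda_m)\int J_mG\,d\tau .$$

The left side is controlled by (8), because $|d\tau|=dx/x$. On the right, the near terms other than $m_0$ vanish, and the far terms obey (10). Hence

$$|a_{m_0}|\,\mathrm e^{-C_2L}\le\mathrm e^{o(L)}\big[(C_3/R)^N+\varepsilon^{1/4}\big].$$

Finally, $|Y_{m_0}(k)|\ge c/k$ by Appendix A, so $|b_{m_0}|\le C|a_{m_0}|$. The constants $C_2$ and $C_3$ do not depend on $R$ or $C_1$. Taking $R$ and $C_1$ large proves the lemma. ∎

*Proof of Theorem 1.* Take $w$ as in Lemma 3 and suppose that $W_+(C_0\delta)>\mathrm e^{-L}$. By the second part of Lemma 2, some $m$ with $wk+C_0\delta\le m\le k$ has $|b_m|\ge\mathrm e^{-L}$. The first part gives

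$$|J_m(k)|\le Ck^2\exp(L-cC_0^{3/2}L),$$

with $c$ independent of $C_0$. If $C_0$ is large enough, Lemma 3 yields $\|u\|_\Gamma\le\mathrm e^{-C_1L}$. Lemma 4 then gives $W_-(\delta)\le(k+1)\mathrm e^{-2L}\le\mathrm e^{-L}$. ∎

## V. Energy dependence in the mushroom billiards

Let $\chi(e;M_1,M_2)$ be the fraction of states with $M_1\le M\le M_2$ among those of unfolded energy at most $e$. Define $\chi^\sharp$ in the same way from $M^\sharp$.

**Theorem 2.** *For every $P$, almost every $w$ and all large $K$,*

$$\sum_{K\le k_n\le K+1}(1-|M_n|)\le CK^{1/2},\qquad\sum_{K\le k_n\le K+1}(1-|M_n^\sharp|)\le CK^{1/3}(\ln K)^{8/3}.$$

*Consequently, for $-1<M_1<M_2<1$,*

$$\chi(e;M_1,M_2)=O(e^{-1/4}),\qquad\chi^\sharp(e;M_1,M_2)=O\big(e^{-1/3}(\ln e)^{8/3}\big).$$

*Proof.* Apply Theorem 1 with the smallest allowed $\delta$. If $W_+(C_0\delta)$ is the small weight, then

$$1-M\le C\sum_{m<wk+C_0\delta}r_mb_m^2+O(k^{-10}).$$

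If $W_-(\delta)$ is the small weight, then

$$1+M\le C\sum_{m>wk}(1-r_m)b_m^2+O(k^{-10}).$$

Since $\delta=o(\sqrt k)$, in both cases

$$1-|M|\le C\sum_m\mathrm e^{-|m-wK|/\sqrt K}\,b_m^2+O(K^{-10}).$$

By (3), for each $m$ the sum of $b_m^2$ over the states in the window is bounded by a constant. Summing over $m$ gives the first estimate.

For $M^\sharp$, only the modes $wk<m<wk+C_0\delta$ remain in the first case, and none remain in the second. This gives the second estimate. The bounds on the fractions follow from Markov's inequality and Weyl's law. ∎

The first exponent is exact.

**Theorem 3.** *For every $P$, almost every $w$ and all $-1<M_1<M_2<0$,*

$$\chi(e;M_1,M_2)\sim\frac{2\sqrt{1-w^2}}{3\pi}\Big(\frac{4\pi}{\mathcal A}\Big)^{3/4}\big[\operatorname{erf}^{-1}(M_2)-\operatorname{erf}^{-1}(M_1)\big]\,e^{-1/4}\tag{11}$$

*as $e\to\infty$. All but a vanishing proportion of these states have a boundary function that is, up to $o(1)$ in norm, a single mode $\sin m\theta$ on the arc and zero on the stem.*

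*Proof.* We match the states with Bessel zeros near the border. Put

$$\xi(m,k)=\frac{m-wk}{\sqrt k},\qquad\xi_i=\operatorname{erf}^{-1}(-M_i),$$

and fix $0<d<\xi_2/2$ and $D>2\xi_1$. A quantity is called negligible if it is $O(\exp(-ck^{1/4}))$.

*(a) Layer states.* Call a state a layer state if both $W_+(d\sqrt k)$ and $W_-(D\sqrt k)$ are at least $k^{-6}$. If the first condition fails, (4) gives $M\ge-\operatorname{erf}d-o(1)$. If the second fails, it gives $M\le-\operatorname{erf}D+o(1)$. So every high-lying state with $M\in[M_1,M_2]$ is a layer state.

Apply Theorem 1 with $\delta=d\sqrt k/C_0$ and with $\delta=D\sqrt k$. It shows that a layer state has negligible weight on the stem and on the modes outside the band $d/C_0<\xi<C_0D$.

Suppose a mode in this band has $|b_m|\ge k^{-3}$. Then $J_m(k)$ is negligible by Lemma 2, and by Appendix A the nearest zero $j$ of $J_m$ is negligibly close to $k$. We say that the state is attached to the pair $(m,j)$. By (2), the attached modes of a layer state have total weight $2-o(1)$.

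*(b) Uniqueness.* Put $D'=C_0D+1$, and consider pairs $(m,j)$ with $J_m(j)=0$ and $|\xi(m,j)|\le D'$. Call such a pair isolated if $|J_{m'}(j)|>j^{-2}$ for every other $m'$ with $|\xi(m',j)|\le D'$.

A state attached to an isolated pair is attached to no other pair. It therefore has $b_m^2=2-o(1)$, and (4) gives

$$M=-\operatorname{erf}\xi(m,j)+o(1).\tag{12}$$

Now apply (3) on the arc, with $f\propto\sin m\theta$, $h=1$, $K=j$ and $\kappa=1/j$. The sum of $b_m^2$ over all states attached to $(m,j)$ is at most $2+o(1)$. So at most one layer state is attached to each isolated pair. The same bound shows that the number of remaining layer states is at most a constant times the number of nonisolated pairs. By Lemma 6 in Appendix B, this is $o(K^{3/2})$ below wavenumber $K$, for almost every $w$.

*(c) Existence.* Let $J_m(j)=0$ and $2d\le\xi(m,j)\le D/2$, with $j$ large. In the half disk put $F=\beta(r)J_m(jr)\sin m\theta$, where $\beta$ rises smoothly from $0$ at $r=w$ to $1$ at $r=w+d/\sqrt j$. Extend $F$ by zero to the rest of the billiard.

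By (A1) and (A3), $\|(\nabla^2+j^2)F\|$ is negligible. Also $\|F\|\ge c/j$, because $\int_0^1J_m(jr)^2r\,dr=J_m'(j)^2/2$ and $|J_m'(j)|\ge c/j$. So almost all the norm of $F$ lies on eigenstates with $|k-j|$ negligible. There are $O(j^2)$ of these, and one of them has $|\langle\psi,F\rangle|\ge cj^{-2}$.

The radial Helmholtz operator maps $\partial_kJ_m(kr)$ to $-2kJ_m(kr)$. Green's formula for this function and the $U_m$ of Lemma 2 gives

$$2\int_w^1U_m(r)J_m(kr)\,r\,dr=b_mJ_m'(k)+O\big(k^CJ_m(wk)\big).$$

The error term is negligible, and the integral differs negligibly from $\sqrt{2/\pi}\,\langle\psi,F\rangle$. Hence $|b_m|\ge cj^{-2}$. This state is a layer state attached to $(m,j)$.

*(d) Counting.* For fixed $m$, the condition $\xi_2\le\xi(m,j)\le\xi_1$ confines $j$ to an interval of length asymptotic to $(\xi_1-\xi_2)\,m^{1/2}w^{-3/2}$. There the zeros of $J_m$ have spacing asymptotic to $\pi/\sqrt{1-w^2}$. Summing over $m\le wK(1+o(1))$, the number of such pairs with $j\le K$ is asymptotic to

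$$\frac{2\sqrt{1-w^2}}{3\pi}(\xi_1-\xi_2)K^{3/2}.$$

This expression is continuous in $\xi_1$ and $\xi_2$, so the error in (12) does not affect it. By (a)–(c), it also counts the states with $k\le K$ and $M\in[M_1,M_2]$. Dividing by Weyl's count $e=\mathcal AK^2/4\pi$ gives (11). ∎

Theorems 2 and 3 together give

$$c\,e^{-1/4}\le\chi(e;M_1,M_2)\le C\,e^{-1/4}\tag{13}$$

for large $e$, whenever $-1<M_1<M_2<1$ and $M_1<0$. This covers both intervals used in Ref. [5], namely $[-0.8,0.8]$ and $[-0.8,0.1]$. On $-1<M<0$, the limiting histogram of $M$ is proportional to $\exp[(\operatorname{erf}^{-1}M)^2]$, whatever the shape of the stem.

## VI. Energy dependence in the lemon billiards

Here we use the index of Ref. [5], with integrals in place of grid sums. Let $S$ be the chaotic region and $S^c$ its complement in the cylinder $|p|<1$ over the whole boundary. Then

$$M=\frac{\int_SH-\int_{S^c}H}{\int_SH+\int_{S^c}H}.$$

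We assume only that $S$ is measurable and invariant, and that both $S$ and $S^c$ have positive area.

**Theorem 4.** *For every $B\in(0,1)$ and every such $S$ there are $c,D>0$ such that, for all large $K$,*

$$\sum_{|k_n-K|\le D}(1-|M_n|)\ge c\sqrt K.\tag{14}$$

*Consequently, for large $e$,*

$$\int_0^1\chi(e;-\mu,\mu)\,d\mu\ge c\,e^{-1/4}.\tag{15}$$

*Both statements also hold within each of the four symmetry classes.*

*Proof.* *(a) Disks on the border.* The symmetry axes cut the boundary into four quarter arcs, and any two of them are joined by a set of chords of positive measure. If $S$ had zero or full area over each quarter arc, invariance would give it zero or full area overall. So there is a compact rectangle $\mathcal R$, lying over the interior of one quarter arc and within $|p|\le p_0<1$, on which the indicator $1_S$ is not almost everywhere constant.

Let $\vartheta_\rho(q,p)$ be the proportion of $S$ in the disk of radius $\rho$ centered at $(q,p)$. It is continuous, and it tends to $1_S$ in $L^1(\mathcal R)$ as $\rho\to0$. By Fubini's theorem, there is a family of horizontal, or of vertical, segments of positive measure on which $S$ and $S^c$ both have length at least $c$.

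For small $\rho$, on at least half of this family $\vartheta_\rho$ takes values on both sides of $1/2$, and hence also the value $1/2$. Choose such segments $2\rho$ apart, with $\rho=K^{-1/2}$. We obtain $c\sqrt K$ disjoint disks of radius $K^{-1/2}$, centered in $\mathcal R$, each of which is exactly halved by $S$.

*(b) The mean PH function.* Write $\sum'$ for the sum over $|k_n-K|\le D$. We show that, for a suitable $D$,

$${\sum}'H_n\le CK\ \text{ on }|p|\le1,\qquad{\sum}'H_n\ge cK\ \text{ on }\mathcal R.\tag{16}$$

This is a uniform two-sided version of the mean behavior derived in Ref. [19].

Let $g$ be the periodization of $g_{q,p,K}$, with $(q,p)\in\mathcal R$. Use polar coordinates about the center of the circle that carries our quarter arc, and fix $p_0<p_1<r_1<1$. On this quarter arc, $g$ is exponentially close to a sum $\sum_{|m|\le p_1K}g_m\mathrm e^{im\theta}$ with $\sum|g_m|^2\le C$.

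Let $U_m$ solve the radial equation at wavenumber $K$, with $U_m(1)=0$ and $U_m'(1)=1$. On $[r_1,1]$ we have $K^2-m^2/r^2\ge cK^2$, so $U_m'^2+(K^2-m^2/r^2)U_m^2$ has a bounded logarithmic derivative. Thus $|U_m'|+K|U_m|\le C$.

Take a fixed smooth cutoff $\beta$, supported in $r>r_1$ and in the open quadrant that contains the quarter arc. Let it equal $1$ near the boundary points under $\mathcal R$. Then $\varphi=\beta\sum g_mU_m(r)\mathrm e^{im\theta}$ vanishes on the boundary, and uniformly on $\mathcal R$,

$$\|\nabla\varphi\|+\|(\nabla^2+K^2)\varphi\|\le C,\qquad\langle\partial_\nu\varphi,g\rangle\to1 .$$

Expand $\varphi=\sum\varphi_n\psi_n$. The series converges in $H^2$ because the billiard is convex, and $\sum k_n^2(1+|k_n-K|)^2|\varphi_n|^2\le C$. Applying the Cauchy-Schwarz inequality to $\langle\partial_\nu\varphi,g\rangle=\sum k_n\varphi_n\langle u_n,g\rangle$ gives

$$\sum_n\frac{|\langle u_n,g\rangle|^2}{(1+|k_n-K|)^2}\ge c .$$

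By (3), the terms with $|k_n-K|>D$ contribute $O(1/D)$. So $\sum'|\langle u_n,g\rangle|^2\ge c$ for a large fixed $D$. The upper bound $\sum'|\langle u_n,g\rangle|^2\le C$ follows from (3) for all $|p|\le1$.

It remains to replace $K$ by $k_n$ in the coherent state. Since $\|\partial_kg_{q,p,k}\|\le CK^{-1/2}$, (3) gives

$${\sum}'|\langle u_n,g_{q,p,k_n}-g_{q,p,K}\rangle|^2\le D\int_{K-D}^{K+D}{\sum}'|\langle u_n,\partial_kg_{q,p,k}\rangle|^2\,dk\le C/K .$$

This proves (16). For one symmetry class, replace $\varphi$ by its projection on that class. Then $\langle\partial_\nu\varphi,g\rangle\to1/4$, and nothing else changes.

*(c) Each disk forces a fixed amount of mixing.* By (1), $H_n$ is $\mathrm e^{-k_np^2}$ times the squared modulus of an entire function of $q+ip$. Thus $\ln H_n+k_np^2$ is subharmonic.

For one of the disks from (a), let $X_n$ and $X_n'$ be the integrals of $H_n$ over its halves in $S$ and $S^c$. Use the mean value inequality, followed by Jensen's inequality on each half. This bounds $H_n$ at the center by $CK\sqrt{X_nX_n'}$. Both parts of (16) now give

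$$c\le{\sum}'\sqrt{X_nX_n'}\le\Big[{\sum}'\min(X_n,X_n')\Big]^{1/2}\Big[{\sum}'(X_n+X_n')\Big]^{1/2}\le C\Big[{\sum}'\min(X_n,X_n')\Big]^{1/2}.$$

By (2), the total PH weight is at most $2/(1-B)$. Hence

$$1-|M_n|\ge(1-B)\min\Big(\int_SH_n,\int_{S^c}H_n\Big)\ge(1-B)\sum_{\rm disks}\min(X_n,X_n').$$

Summing over $n$ and over the $c\sqrt K$ disks proves (14). The left side of (15) is the mean of $1-|M_n|$, so (15) follows by adding disjoint windows and using Weyl's law. ∎

The proof also shows that a rough border can only strengthen the bound. Suppose that for all small $\rho$ there are $c\rho^{-d_b}$ disjoint halved disks of radius $\rho$ centered in $\mathcal R$. Then the right side of (15) becomes $c\,e^{-(2-d_b)/4}$.

## VII. Summary, discussion and conclusion

For every convex polygonal stem shape and almost every stem size, we have shown the following about the mushroom billiard. (i) All but finitely many eigenstates separate outside a layer of width $O(k^{-2/3}(\ln k)^{8/3})$ in $p$. (ii) The fraction of states with an intermediate PH overlap index has the exact exponent $-1/4$, with the explicit law (11) for negative $M$. (iii) The unsmoothed mixed fraction is $O(e^{-1/3}(\ln e)^{8/3})$. For the lemon billiards, $e^{-1/4}$ is a lower bound on the threshold-averaged fraction. By Theorems 2 and 3, the same quantity has exactly this order in the mushroom.

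These results clarify what the overlap index measures. Almost all the states counted in (11) are regular states on a single torus, lying within one coherent-state width of the border. The effect noted by Yan [10] is therefore the entire leading term for $M<0$. True superpositions of regular and chaotic modes are asymptotically rarer.

The results also limit the extrapolation of numerical fits. The exponent $-0.29$ of Ref. [5] describes fixed thresholds at finite energies, and Theorem 4 does not contradict those data. It does exclude any asymptotic bound $\chi\le Ce^{\gamma}$ with $\gamma<-1/4$ that is uniform in the thresholds.

Several questions remain open. Our mushroom theorems do not identify any particular admissible $w$, and they use a section that omits the flat pieces of the boundary. For intervals within $M\ge0$ we have only the upper bound. We also add nothing to the known results on equidistribution of the chaotic states [11,12]. For the lemon billiards, an upper bound on the mixed fraction would seem to require control of the hierarchical border of the chaotic sea.

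## Appendix A: Estimates of Bessel functions

All facts in this appendix are classical [24] or direct consequences of classical ones. The order $m\ge1$ is an integer.

*Below the turning point.* On $0<x\le m$ we have $J_m>0$. The function $\eta=xJ_m'/J_m$ obeys $x\eta'=m^2-x^2-\eta^2$, and near $0$ it equals $m-x^2/(2m+2)+O(x^4)$. So it starts above $\sqrt{m^2-x^2}$. It cannot reach this decreasing curve from above, since $\eta'=0$ at a contact. Thus $\eta$ decreases, and

$$\sqrt{m^2-x^2}\le xJ_m'(x)/J_m(x)\le m.\tag{A1}$$

Put $\Xi(\tau)=\int_0^\tau\sqrt{1-\mathrm e^{-2t}}\,dt$. By (A1), $\mathrm e^{m\Xi(\tau)}J_m(m\mathrm e^{-\tau})$ decreases on $\tau\ge0$. It starts at $J_m(m)\le1$ and tends to $m^m\mathrm e^{-m}/m!$. Hence

$$cm^{-1/2}\mathrm e^{-m\Xi(\tau)}\le J_m(m\mathrm e^{-\tau})\le\mathrm e^{-m\Xi(\tau)}.\tag{A2}$$

The function $\Xi$ is convex, and $c\min(\tau,1)^{3/2}\le\Xi(\tau)\le\tau^{3/2}$. For $0<x\le m$, (A2) and the monotonicity just shown give

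$$J_m(x)\le\exp[-c(m-x)^{3/2}m^{-1/2}],\qquad J_m(wx)\le\mathrm e^{-m\Xi(\ln(1/w))}J_m(x).\tag{A3}$$

*Small values.* The following bounds are uniform in $m$:

$$|J_m|,|J_m'|,|J_m''|\le1;\qquad|Y_m|,|Y_m'|\le C\ \ (x\ge m);\qquad J_m|Y_m|\le C\ \ (x\le m).\tag{A4}$$

Suppose that $K$ is large, $m\le x\le K$ and $|J_m(x)|\le K^{-3}$. The Wronskian $J_mY_m'-J_m'Y_m=2/\pi x$ then gives $|Y_m(x)|\ge c/K$ and $|J_m'(x)|\ge c/K$. Since $|J_m''|\le1$, there is a zero of $J_m$ within $CK|J_m(x)|$ of $x$.

The zeros of $J_m$ are more than $\pi$ apart. So the set $\{x\in[m,K]:|J_m(x)|\le t\}$ has measure at most $CK^2t$ for $t\le K^{-3}$, and at most $CK^4t$ for every $t>0$. It follows that

$$\int_m^K|J_m(x)|^{-1/2}dx\le CK^4.\tag{A5}$$

*Oscillatory region.* Put $\Phi(m,k)=\sqrt{k^2-m^2}-m\arccos(m/k)$, so that

$$\partial_m\Phi=-\arccos\frac mk,\qquad\partial_k\Phi=\sqrt{1-\frac{m^2}{k^2}},\qquad\partial_m^2\Phi=\frac1{\sqrt{k^2-m^2}}.$$

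For fixed $w'<1$, Debye's expansion holds uniformly in $m\le w'k$:

$$J_m(k)=\sqrt{2/\pi}\,(k^2-m^2)^{-1/4}\big[\cos(\Phi-\pi/4)+O(1/k)\big].$$

In this range the zeros have spacing asymptotic to $\pi/\partial_k\Phi$, and

$$|J_m(k)|\le k^{-2}\quad\Longrightarrow\quad\Phi(m,k)/\pi\in\tfrac34+\mathbb Z+O(1/k).\tag{A6}$$

## Appendix B: Nearly degenerate Bessel zeros

The first lemma adapts Jarník's argument for lattice points on a convex curve [25].

**Lemma 5.** *Fix $w'<1$. An interval of length $k^{1/3}$ contains at most $C$ integers $1\le m\le w'k$ with $|J_m(k)|\le k^{-2}$.*

*Proof.* It suffices to treat an interval of length $c_0k^{1/3}$, with $c_0$ small. Let $m_1<m_2<m_3$ be three such integers in it, and let $s_1,s_2,s_3$ be the integers supplied by (A6). The integer

$$(m_3-m_2)s_1-(m_3-m_1)s_2+(m_2-m_1)s_3$$

equals

$$(m_3-m_1)\Big[\frac{\partial_m^2\Phi}{2\pi}(m_2-m_1)(m_3-m_2)+O(1/k)\Big],$$

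where $\partial_m^2\Phi$ is taken at an intermediate point and lies between $1/k$ and $C/k$. For small $c_0$ this integer has modulus below $1$, so it is zero. Hence $(m_2-m_1)(m_3-m_2)\le C$ for every such triple, which bounds the number of points. ∎

**Lemma 6.** *Put $\theta_w=\arccos w$ and $\alpha=(\tan\theta_w-\theta_w)/\pi$. If $\alpha$ is irrational, then for each fixed $D'$ the number of nonisolated pairs $(m,j)$ with $j\le K$ is $o(K^{3/2})$.*

Since $\alpha$ is strictly monotone in $w$, this excludes only countably many $w$.

*Proof.* By dyadic summation it suffices to count pairs with $K\le j\le2K$. For a nonisolated pair there is $m'=m+a$, with $1\le|a|\le C\sqrt K$, such that $|J_{m'}(j)|\le j^{-2}$. By (A6),

$$\Phi_a(m,j):=\frac{\Phi(m+a,j)-\Phi(m,j)}a=\frac{\pi l}a+O\Big(\frac1{|a|K}\Big)\tag{B1}$$

for an integer $l$. Since $\Phi_a=-\theta_w+O(K^{-1/2})$, only $O(1)$ values of $l$ occur for each $a$.

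Fix $a$, $l$ and a large integer $Y$. Suppose that two pairs $(m,j)$ and $(m+y,j')$ satisfy (B1), with $0\le y\le Y$. Then $|j'-j|=O(\sqrt K)$, and on the segment between them

$$\partial_m\Phi_a=\frac{1+O(K^{-1/2})}{j\sin\theta_w},\qquad\partial_k\Phi_a=-\frac{w+O(K^{-1/2})}{j\sin\theta_w}.$$

Subtracting the two instances of (B1) gives

$$j'-j=y/w+O(|a|^{-1}+YK^{-1/2}).$$

For $y=0$, this shows that each $m$ carries only $O(1)$ solutions. For $y\ge1$, it gives

$$\Phi(m+y,j')-\Phi(m,j)=\pi\alpha y+O(|a|^{-1}+YK^{-1/2}).$$

By (A6), the left side is within $O(1/K)$ of a multiple of $\pi$. As $\alpha$ is irrational, this is impossible once $|a|\ge a_0(Y)$ and $K$ is large.

Thus each $(a,l)$ with $|a|\ge a_0(Y)$ has $O(K/Y)$ solutions, and every other $(a,l)$ has $O(K)$. The total is $O(K^{3/2}/Y+a_0(Y)K)$, with an implied constant independent of $Y$. Letting $K\to\infty$ and then $Y\to\infty$ proves the lemma. ∎
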